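\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\cn}{{\rm cn}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\begin{center}
{\LARGE{\bf Complete Classification of Two-Wave Superposition for Equations with Polynomial Nonlinearity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5in}
{\bf Abstract:}

Khare and Saxena observed that two solutions of the cubic oscillator equation can add up to a third if their squares differ by a constant. We determine all cases in which the sum of two solutions of equations $\ddot\phi=f(\phi)$ solves another such equation, for polynomial forces of arbitrary degree. Apart from trivial and linear cases there are exactly seven families. One occurs for forces of every degree $\ge4$, three are confined to degrees $2$ and $3$, two to degree $5$, and one to degree $7$. For real bounded waves of the cubic equation, an identity of the Khare--Saxena type turns out to be necessary. Superposition within a single equation with an odd force is possible precisely in degrees $7,13,19,\dots$. We also give a counterexample to the general conjecture on solutions of the form $\dn\pm\sqrt m\,\cn$.

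\newpage

\section{Introduction}

Khare and Saxena found many nonlinear equations whose periodic solutions $\dn(t,m)$ and $\cn(t,m)$ are accompanied by solutions proportional to $\dn(t,m)\pm\sqrt m\,\cn(t,m)$, and they conjectured that this always happens \cite{ks3,ks2,ks1}. Zhang and Li \cite{zl} objected that two solutions of $\ddot\phi=a\phi+b\phi^3$ can add up to a third only if $\phi_1\phi_2(\phi_1+\phi_2)=0$. In their reply \cite{reply}, Khare and Saxena pointed to another possibility, the identity $\phi_2^2=\phi_1^2+c$. The two positions concern different questions, since the three waves of Khare and Saxena solve cubic equations with different coefficients. The exchange leaves open whether this identity is the only mechanism, and what happens for other nonlinearities.

Superposition of shifted elliptic functions was introduced by Khare and Sukhatme \cite{su}. It was subsequently recognized that such sums are ordinary periodic waves with a changed modulus \cite{jl,rks}. Sch\"urmann, Serov and Nickel \cite{ssn} determined elliptic solutions to which that procedure applies, and found that it gives nothing for the nonlinear Schr\"odinger equation (NLSE) with a quintic term. Further superposed solutions of cubic equations appear in \cite{ks4}. All these works start from an ansatz in elliptic or hyperbolic functions. Our purpose is to find every two-wave superposition, for every polynomial nonlinearity, without any ansatz.

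In Sec.~2 we construct seven families and state that they are the only ones. This is proved in Sec.~3. In Sec.~4 we apply the result to the NLSE, and in Sec.~5 we examine the general conjecture. Sec.~6 is a summary.

\section{Superposed Solutions of Polynomial Equations}

Consider the NLSE
\be
iu_\tau+u_{ss}+g(|u|^2)u=0\,,
\ee
where $g$ is a polynomial. The substitution $u=e^{i(ks-\omega\tau)}\phi(t)$, with $t=s-2k\tau$ and $\phi$ real, gives
\be\label{newton}
\ddot\phi=f(\phi)\,,
\ee
with the odd force $f(\phi)=(k^2-\omega)\phi-g(\phi^2)\phi$. Static scalar fields and travelling waves of generalized KdV equations obey Eq.~(\ref{newton}) with forces that need not be odd. We therefore allow arbitrary polynomials $f$, and also complex coefficients and complex solutions.

This class of equations is preserved by $\phi\to A\phi+B$. Hence any superposition $\phi_3=A\phi_1+B\phi_2+C$ with $AB\ne0$ can be written symmetrically. By a {\it triple} we mean three nonconstant functions on an interval with
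\be\label{triple}
\ddot x=f_1(x)\,,\quad \ddot y=f_2(y)\,,\quad \ddot z=f_3(z)\,,\quad x+y+z=0\,,
\ee
where the $f_j$ are polynomials. These functions are analytic and have first integrals
\be\label{PQR}
\dot x^2=P(x)\,,\quad \dot y^2=Q(y)\,,\quad \dot z^2=R(z)\,,
\ee
where $P,Q,R$ are nonzero polynomials with derivatives $2f_1,2f_2,2f_3$. Conversely, Eq.~(\ref{PQR}) implies the equations of motion. We also write $x_1,x_2,x_3$ for $x,y,z$ and $P_1,P_2,P_3$ for $P,Q,R$.

A triple is {\it trivial} if its trajectory lies on a straight line. A {\it shift} adds to $x,y,z$ three constants with zero sum. Below, $n$ is the common degree of $P,Q,R$, so that the forces have degree $n-1$, and $\lambda\ne0$.

\subsection{Trajectories on Conics}

{\bf Family I} ($n=4$). The trajectory lies on $x^2-y^2=c\neq0$, and
\be\label{I}
\begin{gathered}
P=\lambda(x^2-c)(x^2+k)\,,\qquad Q=\lambda(y^2+c)(y^2+c+k)\,,\\
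R=\lambda\left[\tfrac14(z^2+c)^2+kz^2\right].
\end{gathered}
\ee
To check this, put $x=(w+c/w)/2$, $y=(w-c/w)/2$, $z=-w$, and let $(\dot w/w)^2=\lambda(x^2+k)$. The choice $\lambda=k=-1$, $c=1-m$ gives the Khare--Saxena pair $x=\dn(t,m)$, $y=\sqrt m\,\cn(t,m)$.

\medskip
{\bf Family II} ($n=3,4$). The trajectory lies on $xy=c\ne0$, and
\be\label{II}
P=x^2S(x+c/x)\,,\quad Q=y^2S(y+c/y)\,,\quad R=(z^2-4c)S(-z)\,,
\ee
where $S$ is a polynomial of degree $n-2$. Here $x=w$, $y=c/w$ and $(\dot w/w)^2=S(x+y)$.

\medskip
{\bf Family III} (every $n\ge5$). Take $N\ge3$, integers $k_1,k_2,k_3$ which are distinct modulo $N$, and $\theta_j=\pi k_j/N$. Let $A_1=a\sin(\theta_2-\theta_3)$ and cyclically, with $a\ne0$. For any nonconstant polynomial $S$ put
\be\label{III}
x_j=A_j\cos(\theta-\theta_j)\,,\qquad \dot\theta^2=S(\cos N\theta)\,.
\ee
The $x_j$ add up to zero. In terms of the Chebyshev polynomial $T_N$,
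\be
P_j=(A_j^2-x_j^2)\,S\big((-1)^{k_j}T_N(x_j/A_j)\big)\,,\qquad n=2+N\deg S\,.
\ee

\subsection{Trajectories on Cubic and Quartic Curves}

Suppose that on a curve $F(x,y)=0$ we have, for some polynomial $S(x,y)$,
\be\label{crit}
SF_y^2=P(x)\,,\qquad SF_x^2=Q(y)\,,\qquad S(F_x-F_y)^2=R(z)\,.
\ee
Then the motion $\dot x=\sqrt S\,F_y$, $\dot y=-\sqrt S\,F_x$ stays on the curve and satisfies Eq.~(\ref{PQR}). We shall use the fact that, if $y$ is a root of $h=y^3+Ay^2+By+C$, then
\be\label{disc}
h'(y)^2(3y^2+2Ay+4B-A^2)=27C^2-18ABC+4A^3C+4B^3-A^2B^2\,.
\ee
Indeed, both sides equal minus the discriminant of $h$.

\medskip
{\bf Family IV} ($n=4$). Let $F$ be any irreducible cubic with leading part $xyz$. On a line $x_j={\rm const}$, $F$ is quadratic in either of the other coordinates, and its discriminant $\Delta_j(x_j)$ is a monic quartic. Eq.~(\ref{crit}) holds with $S=\lambda$ and $P_j=\lambda\Delta_j$.

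\medskip
{\bf Family V} ($n=6$). Put $\bar x=x+c$, $\bar y=y+c$, $\bar z=z+c$, and
\be
F=\bar x\bar y\bar z-\gamma\,,\qquad S=\lambda(\bar x\bar y+\bar y\bar z+\bar z\bar x)+\mu\,,\qquad\gamma\ne0\,.
\ee
Since $F_y=\bar x(\bar z-\bar y)$, $\bar y+\bar z=3c-\bar x$ and $\bar y\bar z=\gamma/\bar x$, we get
\be\label{V}
P=\big[\bar x(3c-\bar x)^2-4\gamma\big]\big[\lambda\bar x^2(3c-\bar x)+\mu\bar x+\lambda\gamma\big]\,.
\ee
By symmetry, $Q$ and $R$ are the same polynomial as $P$.

\medskip
{\bf Family VI} ($n=6$). With $\gamma\ne0$, put
\be
F=(x+y)(x^2+y^2+\beta)+\gamma\,,\qquad S=\lambda(3x^2+2xy+3y^2+4\beta)\,.
\ee
Then $Q$ is the same polynomial as $P$, and
\be\label{VI}
\begin{aligned}
P&=\lambda\big[4(x^2+\beta)(2x^2+\beta)^2+4\gamma x(10x^2+9\beta)+27\gamma^2\big]\,,\\
R&=4\lambda\big[4\gamma^2-z^2(z^2+2\beta)^2\big]\,.
\end{aligned}
\ee
The first line is Eq.~(\ref{disc}) with $A=x$, $B=x^2+\beta$, $C=xB+\gamma$. For the second, note that $F_x-F_y=-2z(x-y)$, while on the curve $z(x-y)^2=2\gamma-z^3-2\beta z$ and $zS=\lambda(2\gamma+z^3+2\beta z)$.

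\medskip
{\bf Family VII} ($n=8$). With $\gamma\ne0$, put
\be
F=xy(x^2+xy+y^2-\kappa)-\gamma\,,\qquad S=\lambda(3x^2+2xy+3y^2-4\kappa)\,.
\ee
Again $Q$ is the same polynomial as $P$, and
\be\label{VII}
\begin{aligned}
P&=\lambda\big[x^2(x^2-\kappa)^2(3x^2-4\kappa)+2\gamma x^2(7x^2-9\kappa)+27\gamma^2\big]\,,\\
R&=\lambda\big[(z^2-\kappa)^2-4\gamma\big]\big[3z^4-4\kappa z^2-16\gamma\big]\,.
\end{aligned}
\ee
The first line is Eq.~(\ref{disc}) for $h=F/x$, with $A=x$, $B=x^2-\kappa$, $C=-\gamma/x$. For the second, put $p=xy$. Then $F_x-F_y=(y-x)(z^2-\kappa-2p)$ and $S=\lambda(3z^2-4\kappa-4p)$. On the curve $p^2-(z^2-\kappa)p+\gamma=0$, so that
\[
(z^2-\kappa-2p)^2=(z^2-\kappa)^2-4\gamma\,,\qquad (x-y)^2S=\lambda(3z^4-4\kappa z^2-16\gamma)\,.
\]

We add three comments on these families.

\begin{enumerate}
\item All these triples are nontrivial. In V--VII the curve contains no line, because the displayed product cannot be a nonzero constant along a line.

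\item Families III and V--VII contain real periodic waves. In III take $a$ real and $S>0$ on $[-1,1]$. In V--VII consider, respectively, the triangle $\bar x,\bar y,\bar z>0$ (with $c,\lambda,\mu>0$), the half disc $x+y>0$, $x^2+y^2<-\beta$ (with $\beta,\lambda<0$), and the sector $x,y>0$, $x^2+xy+y^2<\kappa$ (with $\kappa>0>\lambda$). In each region $S>0$, while $F$ is constant on the boundary and has a single critical point inside. For small $\gamma$ of the appropriate sign, $F=0$ therefore contains a smooth closed orbit.

\item Families I, II and IV express classical identities for elliptic functions and their degenerations, and we claim no novelty for them. We have not seen III and V--VII in the literature on superposition. In V, $\bar x,\bar y,\bar z$ are the roots of $v^3-3cv^2+\eta v-\gamma$, where only $\eta$ depends on $t$. In VI and VII, $x$ and $y$ are two roots of $v^4+\beta v^2+\gamma v-\eta$ and of $v^4-\kappa v^2-\eta v+\gamma$, respectively. Generating solvable motions from roots of polynomials is an idea of Calogero \cite{cal}, and reducing a single hyperelliptic integral by such substitutions is classical \cite{bbeim}.
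\end{enumerate}

Our main result is that this list is complete.

\medskip\noindent
{\bf Theorem.} {\it Consider a nontrivial triple. If all the forces have degree at most one, then they have the same slope and the trajectory lies on a conic. Otherwise $P,Q,R$ have the same degree $n\ge3$ and, after a permutation and a shift, the triple belongs to one of the Families I--VII.}

\medskip
No periodicity, boundedness, reality or genericity is assumed. In particular, $P,Q,R$ may have multiple roots, so that pulses and kinks are included.

\section{Completeness of the Seven Families}

We regard a first order autonomous equation as a curve with a differential, as in \cite{npt}. Comparing expansions at infinity, which is our main tool, is in the spirit of Ritt's work on polynomials \cite{ritt}.

\subsection{The Trajectory Is Algebraic}

The polynomial
\be\label{G}
G(x,y)=f_1(x)+f_2(y)+f_3(-x-y)
\ee
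vanishes along the trajectory. If $G\equiv0$, then $G_{xy}=0$ shows that $f_3$ has degree at most one, and it follows that $f_j(v)=\sigma v+c_j$ with a common slope $\sigma$. Conversely, if all the forces have degree at most one, then so does $G$, and nontriviality gives $G\equiv0$. The orbits of $\ddot x=\sigma x+c_1$, $\ddot y=\sigma y+c_2$ lie on conics. This proves the first assertion of the Theorem.

From now on some force is nonlinear. Then $G\not\equiv0$, and the analytic trajectory lies on an irreducible curve $\Gamma:F(x,y)=0$ of degree $d\ge2$. The identity
\be\label{q}
q:=\frac{dx^2}{P(x)}=\frac{dy^2}{Q(y)}=\frac{dz^2}{R(z)}
\ee
holds on an arc, where $q=dt^2$, and hence on all of $\Gamma$. Conversely, any solution of Eq.~(\ref{q}) on $\Gamma$ gives a triple, on integrating $dt=\sqrt q$ near a generic point.

A {\it place} will mean a point of the compact Riemann surface of $\Gamma$. Let $n_j=\deg P_j$. If $x_j$ has a pole of order $e$ at a place, then
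\be\label{ord1}
\ord q+2=e(n_j-2)\,.
\ee
If instead $x_j-v$ has a zero of order $e\geq1$, and $v$ is a root of $P_j$ of multiplicity $r\ge0$, then
\be\label{ord2}
\ord q+2=e(2-r)\,.
\ee

Each coordinate has a pole somewhere, and since $x+y+z=0$ it shares each of its poles with another coordinate. By Eq.~(\ref{ord1}), two coordinates with a common pole have $n_j-2$ of the same sign. Any two of the three coordinates are thus linked, directly or through the third. Since some $n_j\ge3$, all $n_j\ge3$.

\subsection{The Places at Infinity}

Let $p_j$ be the leading coefficient of $P_j$ and $\nu_j=(n_j-2)/2$. For large $x_j$, define $\xi_j=x_j+O(1)$ by
\be
\xi_j^{-\nu_j}=\nu_j\int_{x_j}^\infty\sqrt{p_j/P_j(v)}\;dv\,.
\ee
This is a convergent Laurent series in $1/x_j$. We write the inverse series as $x=X(\xi_1)$, $y=Y(\xi_2)$, $z=Z(\xi_3)$, where
\be
X(\xi)=\xi+\sum_{k\ge0}a_k\xi^{-k}\,,\quad Y(\xi)=\xi+\sum_{k\ge0}b_k\xi^{-k}\,,\quad Z(\xi)=\xi+\sum_{k\ge0}c_k\xi^{-k}\,.
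\ee
At a pole of $x_j$ we have $q=d\xi_j^2/(p_j\xi_j^{n_j})$.

At any place at infinity, two coordinates, say $x$ and $y$, have poles of the same maximal order. Eq.~(\ref{ord1}) gives $n_1=n_2$. Integrating Eq.~(\ref{q}) from the place gives $p_1\xi_1^{n_1-2}=p_2\xi_2^{n_1-2}$, so that $\xi_2/\xi_1$ is constant. Hence $y$ is a single-valued function of $x$ near the place. Since $(x,y)$ separates generic places, the pole of $x$ must be simple. Thus all poles are simple, and any two coordinates with a common pole have the same $n_j$. It follows that $n_1=n_2=n_3=:n$.

Each place at infinity therefore has a {\it direction} $(\rho_1:\rho_2:\rho_3)$, with $\sum\rho_j=0$, and a local parameter $1/\xi$ such that
\be\label{dir}
\xi_j=\rho_j\xi\,,\quad p_j\rho_j^{\,n-2}\ \hbox{ is independent of } j\,,\qquad\hbox{for those $j$ with }\rho_j\ne0\,.
\ee
If $\rho_j=0$, then $x_j$ is finite at the place. By Eq.~(\ref{dir}), the direction determines the place. A generic linear form has a simple pole at each of these places, so there are exactly $d$ of them. The leading part of $F$ is the product of the $d$ linear forms vanishing on their directions.

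We call a place at infinity {\it special}, of type $x_j$, if $\rho_j=0$, and {\it ordinary} otherwise. Let there be $s$ special and $o$ ordinary places, so that $d=s+o$ and $s\le3$. We need the following four facts.

\medskip\noindent
(a) {\it We have $o\le2$, and if $o=2$ the two values of $\rho_2/\rho_1$ are nonreal and conjugate.} Indeed, Eq.~(\ref{dir}) fixes both $|\rho_2/\rho_1|$ and $|\rho_3/\rho_1|=|1+\rho_2/\rho_1|$. So $\rho_2/\rho_1$ lies on two circles, with centres $0$ and $-1$.

\medskip\noindent
(b) {\it A place of type $z$ requires $p_1=(-1)^np_2$. If $z$ takes the value $z_0$ there to order $e$, then}
\be\label{e}
e\in\{(n-2)/2,\ n-2\}\,,\qquad e\le d-1\,,
\ee
{\it and the first value of $e$ occurs precisely when $R(z_0)\ne0$.} The first claim is Eq.~(\ref{dir}) for the direction $(1:-1:0)$. Eqs.~(\ref{ord1}) and (\ref{ord2}) give $e(2-r)=n-2$, so $r=0$ or $1$. Finally, $z$ has exactly $d-1$ simple poles, so it takes each value $d-1$ times. The same holds for the other types.

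\medskip\noindent
(c) {\it If $e=d-1$ in} (b), {\it then $F$ is a nonzero constant on the line $z=z_0$.} In this case $z$ takes the value $z_0$ nowhere else, so $F$ has no zero on that line.

\medskip\noindent
(d) {\it If $s=3$, then $n$ is even. If $s\ge2$ and $o\ge1$, then $n\equiv2\pmod6$, and every ordinary direction is $(1:\epsilon:\epsilon^2)$ with $\epsilon$ a primitive cube root of unity.} The first claim follows by applying (b) three times. For the second, (b) shows that the $p_j$ agree up to sign. At an ordinary place the $|\rho_j|$ are then equal, and $\sum\rho_j=0$ gives the stated direction. Combining (b) with Eq.~(\ref{dir}) gives $\epsilon^{n-2}=(-1)^n$, which forces $6\,|\,(n-2)$.

\subsection{Conics}

Let $d=2$. The conic has two distinct points at infinity. After a shift to its centre, it has a parametrization
\be
x_j=u_jw+v_j/w\,,\qquad \textstyle\sum u_j=\sum v_j=0\,.
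\ee
The three ratios $(v_j:u_j)$ are distinct, since $\Gamma$ is not a line. Write $q=dw^2/(w^2W)$, where $W$ is a rational function of $w$. Then
\be\label{W}
P_j(x_j)=(u_jw-v_j/w)^2\,W(w)\,.
\ee
The three factors $u_jw-v_j/w$ have no common zero. Hence $W$ is a Laurent polynomial, and it has poles of order exactly $n-2$ at $0$ and $\infty$.

If $u_jv_j\ne0$, put $r_j=v_j/u_j$. The substitution $w\to r_j/w$ fixes $x_j$, so Eq.~(\ref{W}) gives $W(r_j/w)=W(w)$. If $u_jv_j=0$, then Eq.~(\ref{W}) shows that $n-2\le2$. There are three cases.

Suppose that no $u_j$ or $v_j$ vanishes. The numbers $\delta$ with $W(\delta w)=W(w)$ form the group of $N$th roots of unity for some $N$. This group contains the distinct numbers $r_j/r_1$, so $N\ge3$ and $r_j/r_1=e^{2i\theta_j}$ with $\theta_j=\pi k_j/N$. With $w=\sqrt{r_1}\,e^{i\theta}$, the function $W$ is an even Laurent polynomial in $e^{iN\theta}$, in the sense that it is unchanged by $\theta\to-\theta$. So it is a polynomial in $\cos N\theta$. Also $x_j=A_j\cos(\theta-\theta_j)$ and $\dot\theta^2=-W$, and $\sum x_j=0$ fixes the ratios of the $A_j$. This is Family III.

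Suppose that exactly one of the six numbers vanishes, say $v_3=0$. Then $n\le4$, and $W$ is invariant under multiplication of $w$ by $r_2/r_1\ne1$. Hence $r_2=-r_1$, $W(-w)=W(w)$ and $n=4$. Since $v_2=-v_1$, we get $u_1=u_2$. After rescaling $w$ we have $x=(w+c/w)/2$ and $y=(w-c/w)/2$. Invariance under $w\to c/w$ now gives $W=\lambda(x^2+k)$. This is Family I.

Finally, suppose that two of the numbers vanish. We may then take $x=w$ and $y=c/w$. The function $W$ is invariant under $w\to c/w$, so it is a polynomial of degree $n-2\le2$ in $x+y$. This is Family II.

\subsection{Curves of Higher Degree}

Let $d\ge3$. By (a), $s\ge1$ and $d\le5$. The possibilities are as follows.

\begin{enumerate}
\item $(s,o)=(3,0)$. By (b) and (d), either $n=4$, or $n=6$ with $e=2$ at all three places.

\item $(s,o)=(1,2)$, the special place being of type $z$, say. By (b) and Eq.~(\ref{dir}), the nonreal number $-\rho_2/\rho_1$ is an $(n-2)$th root of unity, so $n\ge5$. Eq.~(\ref{e}) then gives $n=6$ and $e=2$, and hence $\rho_2/\rho_1=\pm i$.

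\item $s\ge2$ and $o\ge1$. By (d) and Eq.~(\ref{e}), $n=8$, $e=3$ and $d\ge4$. So either $(s,o)=(2,2)$, or $s=3$.
\end{enumerate}

In case 1 the leading part of $F$ is $xyz$, and for $n=4$ this is the curve of Family IV. For $n=6$, fact (c) shows that $F$ is a nonzero constant on each of three lines $x=x_0$, $y=y_0$, $z=z_0$. These lines meet pairwise, so the constants agree. Hence $F=(x-x_0)(y-y_0)(z-z_0)-\gamma$. A shift makes $x_0=y_0=z_0$, which gives the curve of Family V.

In cases 2 and 3 there is an ordinary place, and at it
\be\label{sum}
X(\rho_1\xi)+Y(\rho_2\xi)+Z(\rho_3\xi)=0\,.
\ee
Thus $a_0+b_0+c_0=0$, and after a shift $a_0=b_0=c_0=0$. Then $x_j=\rho_j\xi+O(1/\xi)$ at every place at infinity. In particular, $x_j$ vanishes at a place of type $x_j$.

In case 2, and in case 3 with exactly two special places (say of types $x$ and $y$), fact (c) now gives, respectively,
\be
F=(x+y)(x^2+y^2+\ell+\beta)+\gamma\,,\qquad F=xy(x^2+xy+y^2+\ell-\kappa)-\gamma\,,
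\ee
where $\ell$ is a linear form and $\gamma\ne0$. At each of the two ordinary places, the last bracket tends to zero because $F=0$. Its quadratic part vanishes on the direction of the place, so it is $O(1)$ there. Hence $\ell$ vanishes on two distinct directions, and $\ell=0$. These are the curves of Families VI and VII.

It remains to exclude case 3 with $s=3$. Here the $p_j$ are equal, and we scale $q$ so that $p_j=1$. At the place of type $x$,
\be
x=-Y(\xi)-Z(-\xi)\,,\qquad q=\frac{d\xi^2}{\xi^8}=dt^2\,,\quad t=\tfrac13\xi^{-3}\,.
\ee
By (b), $P(0)\ne0$. So $x$ is a power series in $t$ whose linear coefficient is $\pm\sqrt{P(0)}$. Comparing coefficients, we obtain
\be\label{coef}
b_k+(-1)^kc_k=0\quad\hbox{if }3\nmid k\,,\qquad\quad P(0)=9(b_3-c_3)^2\ne0\,.
\ee
The other two special places give the cyclic permutations of these relations. Thus, for $3\nmid k$, we have $a_k=b_k=c_k$ if $k$ is odd and $a_k=b_k=c_k=0$ if $k$ is even. Moreover $a_3,b_3,c_3$ are distinct. By (d) and Eq.~(\ref{sum}), $a_3+b_3+c_3=0$. With $\Sigma=a_3^2+b_3^2+c_3^2$, the second relation in (\ref{coef}) becomes
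\be\label{P0}
P(0)=18\Sigma-27a_3^2\,.
\ee

We now compute $P(0)$ in another way, from the identity $P(X(\xi))=\xi^8X'(\xi)^2$. Its terms $\xi^8,\dots,\xi^0$ successively express the coefficients of $P$ as universal polynomials in $a_1,\dots,a_7$. If $a_k$ is given weight $k+1$, scaling shows that $P(0)$ has weight $8$. Since $a_2=a_4=0$, only the monomials $a_3^2$, $a_1^2a_3$, $a_1^4$, $a_1a_5$ and $a_7$ can occur. To find the coefficient of $a_3^2$, put $X=\xi+a\xi^{-3}$. Then
\[
\xi^8X'^2=\xi^8-6a\xi^4+9a^2=X^8-14aX^4+37a^2+O(\xi^{-4})\,.
\]
Consequently $P(0)=37a_3^2+Ka_3+L$, where $K$ and $L$ depend only on $a_1,a_5,a_7$. The same $K$ and $L$ therefore serve for $Q(0)$ and $R(0)$. By Eq.~(\ref{P0}) and its permutations, the three distinct numbers $a_3,b_3,c_3$ all satisfy
\be
64v^2+Kv+L-18\Sigma=0\,.
\ee
This is impossible, so the case does not occur.

\subsection{The Curve Determines the Forces}

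Fix $\Gamma$ with $d\ge3$. The triples of polynomials $(P,Q,R)$ satisfying
\be
P(x)\,dy^2=Q(y)\,dx^2\,,\qquad P(x)\,dz^2=R(z)\,dx^2
\ee
on $\Gamma$ form a vector space. A nonzero element has three nonzero entries and solves Eq.~(\ref{q}). Its forces cannot all have degree at most one, since $\Gamma$ is not a conic. So all that we have proved applies to it. As $(s,o)$ depends only on $\Gamma$, its degree $n$ is $4$ or $6$ for $(s,o)=(3,0)$, is $6$ for $(1,2)$, and is $8$ for $(2,2)$.

In each case Sec.~2 supplies an element of the same degree as the given one. Subtract a multiple of it so as to cancel the leading term of $P$. In Families IV, VI and VII no lower degree is available, so the difference vanishes. In Family V the difference is zero or has degree $4$. It is then a multiple of $(\Delta_1,\Delta_2,\Delta_3)$, which is the term proportional to $\mu$ in Eq.~(\ref{V}). This completes the proof of the Theorem. \hfill$\square$

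\section{Consequences for the NLS Equation}

\subsection{Cubic Nonlinearity}

We first obtain a converse to the observation in \cite{reply}.

\medskip\noindent
{\bf Corollary 1.} {\it Consider a nontrivial triple with $f_j(\phi)=\alpha_j\phi+\beta_j\phi^3$, where some $\beta_j\ne0$. After a permutation, and with no shift, one of the identities}
\be\label{three}
x^2-y^2=c\,,\qquad xy=c\,,\qquad xyz+\alpha x+\beta y=0
\ee
{\it holds. If the three functions are real and bounded on the whole line, then one of the first two holds.}

\medskip\noindent
{\it Proof.} Here $n=4$, so only Families I, II and IV are possible. In the original variables $P,Q,R$ are even, so the roots of each have mean zero. In Eq.~(\ref{I}) the means are also zero, so no shift was made. In Eq.~(\ref{II}), with $S(v)=s_2v^2+s_1v+s_0$, the means are $-\sigma,-\sigma,\sigma$, where $\sigma=s_1/4s_2$. A shift preserves their sum, so $\sigma=0$ and again no shift was made.

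In Family IV, $F$ is proportional to the odd cubic $G$ of Eq.~(\ref{G}). Hence $F=xyz+\alpha x+\beta y$, and irreducibility requires $\alpha\beta(\alpha-\beta)\ne0$. One finds
\[
\Delta_2=(y^2-\alpha)^2+4\beta y^2\,,\qquad \Delta_3=(z^2-\alpha+\beta)^2-4\beta z^2\,.
\]
For a real trajectory, $\alpha$ and $\beta$ are real. If the trajectory is bounded, then $\sup y$ and $\sup z$ are real roots of $\Delta_2$ and $\Delta_3$, and these roots cannot be zero. The first gives $\beta\le0$ and the second gives $\beta\ge0$, a contradiction. \hfill$\square$

\medskip
The second identity in (\ref{three}) is the first one written for $(x+y)/2$ and $(x-y)/2$. For real bounded waves, the mechanism of Khare and Saxena is thus the only one.

\subsection{Higher Nonlinearities}

Superposition survives a quintic term, provided the coefficients may change. For example, take $\theta=\frac12{\rm am}(t,m)$, so that $\dot\theta^2=(2-m+m\cos4\theta)/8$. By Family III with $N=4$, the functions $\cos\theta$ and $\sin\theta$ solve one cubic-quintic equation, and their sum solves another. Family VII has odd forces, so it gives periodic superposed waves for the NLSE with cubic, quintic and septic terms.

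We can also answer the question of Zhang and Li, in which no coefficient may change, in every degree.

\medskip\noindent
{\bf Corollary 2.} {\it Let $D\ge3$ be odd. There is an odd polynomial $f$ of degree $D$ for which $\ddot\phi=f(\phi)$ has solutions $\phi_1,\phi_2,\phi_1+\phi_2$, with $\phi_1,\phi_2,1$ linearly independent, if and only if $D\equiv1\pmod6$. In that case $f$ can be chosen real, and the solutions real and periodic.}

\medskip\noindent
{\it Proof.} The functions $\phi_1,\phi_2,-\phi_1-\phi_2$ form a nontrivial triple with $f_j=f$, and $n=D+1$ is even. Suppose that $o=0$. Then $d\le3$, and Eq.~(\ref{e}) gives $n\le6$. Write $f=g_1\phi+g_3\phi^3+g_5\phi^5$. On the plane $x+y+z=0$,
\[
G=xyz\left[3g_3+\tfrac52g_5(x^2+y^2+z^2)\right].
\]
So $\Gamma$ is a conic $x^2+y^2+z^2={\rm const}$. Its places at infinity are ordinary, a contradiction.

Hence there is an ordinary place. Since the $p_j$ are equal, Eq.~(\ref{dir}) shows that its direction is $(1:\epsilon:\epsilon^2)$ and that $\epsilon^{n-2}=1$. Therefore $6\,|\,(n-2)$.

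Conversely, let $S$ be a real polynomial of degree $(D-1)/6$ which is positive on $[-1,1]$, and let $\dot\theta^2=S(\cos6\theta)$. The periodic functions $\cos(\theta-2\pi j/3)$, $j=1,2,3$, add up to zero. All three satisfy $\dot\phi^2=(1-\phi^2)S(T_6(\phi))$, whose right side is even and of degree $D+1$. \hfill$\square$

\medskip
Thus a suitable septic NLSE has two independent travelling waves of the same frequency and velocity whose sum is an exact solution. For real profiles, no cubic or quintic NLSE has this property.

\section{The $\dn\pm\sqrt m\,\cn$ Conjecture}

For the Khare--Saxena pair with $0<m<1$, Eq.~(\ref{I}) gives
\[
R=\tfrac14\big[(1+\sqrt m)^2-z^2\big]\big[z^2-(1-\sqrt m)^2\big]\,.
\]
Solving $\dot z^2=R(z)$ with $z(0)=-1-\sqrt m$ recovers the classical Landen transformation \cite{as} in the form
\be\label{landen}
\begin{gathered}
\dn(t,m)+\sqrt m\,\cn(t,m)=(1+\sqrt m)\,\dn\!\left(\frac{1+\sqrt m}{2}\,t,\ \tilde m\right),\\
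\tilde m=\frac{4\sqrt m}{(1+\sqrt m)^2}\,.
\end{gathered}
\ee
The combination with the minus sign is its translate by $2K(m)$. So, as with the sums studied in \cite{jl,rks}, an autonomous equation has the superposed wave at parameter $m$ exactly when it has a dn wave at parameter $\tilde m$. The conjecture therefore holds whenever dn waves exist for all $m$. It also holds trivially if one is allowed to lower the parameter. With the parameter fixed, however, it is false in general.

\medskip\noindent
{\bf Proposition.} {\it For every $m$ with $17-12\sqrt2\le m<1/2$, the equation}
\be\label{counter}
9\phi^2(\phi\ddot\phi-\dot\phi^2+\phi^4)=2(\ddot\phi+2\phi^3)^2+9\phi(\ddot\phi+2\phi^3)
\ee
{\it has nonconstant real solutions proportional to $\dn(\beta_1t,m)$ and to $\cn(\beta_2t,m)$. It has no solution $A[\dn(\beta t,m)\pm\sqrt m\,\cn(\beta t,m)]$ with $A,\beta$ real and nonzero.}

\medskip\noindent
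{\it Proof.} Any real dn or cn wave satisfies $\dot\phi^2=h+\alpha\phi^2-\kappa\phi^4$ with $\kappa>0$. For such a wave, Eq.~(\ref{counter}) becomes
\[
9\big[(1-\kappa)\phi^4-h\big]=2\big[\alpha+2(1-\kappa)\phi^2\big]^2+9\big[\alpha+2(1-\kappa)\phi^2\big]\,.
\]
The $\phi^4$ terms give $\kappa=1$ or $\kappa=-1/8$. Hence $\kappa=1$, and the remaining condition is $-9h=2\alpha^2+9\alpha$.

For $\phi=\pm\beta_1\dn(\beta_1t,m)$ we have $\alpha=(2-m)\beta_1^2$ and $h=-(1-m)\beta_1^4$. For $\phi=\pm\beta_2\sqrt m\,\cn(\beta_2t,m)$ we have $\alpha=(2m-1)\beta_2^2$ and $h=m(1-m)\beta_2^4$. These are solutions precisely when
\[
(1-2m)(1+m)\beta_1^2=9(2-m)\,,\qquad (2-m)(1+m)\beta_2^2=9(1-2m)\,.
\]
So each kind of wave exists exactly for $m<1/2$. By Eq.~(\ref{landen}), the superposed wave requires $\tilde m<1/2$, that is, $m<17-12\sqrt2$. \hfill$\square$

\section{Summary and Open Problems}

We have found all cases in which two solutions of polynomial equations $\ddot\phi=f(\phi)$ add up to a third. The two summands always obey an algebraic identity of degree at most four, however large the degree of the forces. For forces of degree other than $3$, $5$ and $7$, an identity of degree at most two is necessary. The identity of Khare and Saxena corresponds to the first of seven families.

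The classification concerns two summands and a scalar second order equation. It does not cover sums of three or more waves, coupled fields, lattice models, or NLSE waves with a nonlinear phase. It would be interesting to know whether the degree of the trajectory is bounded in terms of the number of summands alone.

\end{document}
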